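\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Ga}{\Gamma}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title[A Bailey chain for spinor integrals]
{A Bailey chain for elliptic hypergeometric integrals with spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a transformation between an elliptic hypergeometric integral on
$\Spin(10)$, with one spinor and any number $N\ge7$ of vector parameters,
and an integral on the root system $A_{N-6}$. Its limits are
transformations for $\Spin(9)$, $\Spin(8)$, $\Spin(7)$ and $G_2$, again with
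arbitrarily many parameters. This settles the conjectures which
Spiridonov and Vartanov drew from the dualities of Pouliot, Pouliot--Strassler
and Kawano. The proof combines a Bailey chain, built on an inverted beta
integral, with a theta function identity for the weights of the spinor
representation. We also deduce a transformation for terminating
multiple series.
\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

Spiridonov's~\cite{sp} elliptic beta integral,
\begin{equation}\label{beta}
\frac{(p;p)_\infty(q;q)_\infty}{2}\oint_{|z|=1}
\frac{\prod_{j=1}^6\Ga(a_jz)\Ga(a_j/z)}{\Ga(z^2)\Ga(z^{-2})}\,
\frac{dz}{2\pi iz}=\prod_{1\le j<k\le6}\Ga(a_ja_k),
\end{equation}
where $|a_j|<1$, $a_1\cdots a_6=pq$ and $\Ga$ is the elliptic gamma function,
lies above a large part of the theory of very-well-poised series. One of
its limits is the Askey--Wilson integral, the continuous companion of
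Bailey's ${}_6\psi_6$ summation.

Two devices lead from an evaluation of this kind to larger identities. One is
inversion. The other is the interchange of two sums or integrals, which
becomes a ``Bailey chain'' when it can be iterated.
Schlosser~\cite{schl} applied both to the ${}_6\psi_6$ sum. He extracted from
it a bilateral matrix inverse, inverted known summations, and combined the
results into transformations. He also proposed to carry the method over to
root systems, and did so for the classical ones in \cite{schlmult}. For
integrals, Spiridonov and Warnaar~\cite{sw} inverted the $C_n$ extension of
\eqref{beta} and arrived at a new beta integral of type $A_n$.
Rains~\cite{rains} proved transformations $A_n\leftrightarrow A_m$ and
$C_n\leftrightarrow C_m$ between integrals of different dimensions.

All these identities are built from the weights $\pm e_i$ and
$\pm e_i\pm e_j$, and one would like to know what lies beyond them.
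Gustafson~\cite{gus1},\cite{gus2} found a ${}_6\psi_6$ sum and a $q$-beta
integral for $G_2$. Physics predicts much more. In 1995,
Pouliot~\cite{pou} proposed that gauge theories for $\Spin(7)$ and $G_2$ with
$N$ flavours are dual to theories for unitary groups whose rank grows with
$N$. This was extended to $\Spin(8)$ and $\Spin(10)$ by Pouliot and
Strassler~\cite{ps8},\cite{ps10}, and to $\Spin(10)$ by Kawano~\cite{kaw}.
Following Dolan and Osborn~\cite{do}, Spiridonov and
Vartanov~\cite{sv1},\cite{sv2} turned these dualities into conjectured
transformations of elliptic hypergeometric integrals. Ito and
Noumi~\cite{in} proved the smallest $G_2$ case, which is an evaluation.
As far as we know, the transformations themselves have remained open.

We prove them here for all $N$. The main result is the $\Spin(10)$
transformation in Theorem~\ref{main}, from which the others follow by
limits. The proof has two parts. First we show that the inverted beta
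integral of \cite{sw}, used twice and joined by Rains' $A_n$ transformation,
yields a Bailey chain that raises $N$ by one. The chain has to be started at
$N=7$, where a five-fold integral must be identified with a single integral.
This is done with two recurrences, one of which rests on a theta
function identity for the sixteen spinor weights (Lemma~\ref{spinor}).

Several of our tools have a history. The double integral method is due to
Gustafson, and it is known in physics as deconfinement~\cite{berk}. The
duplication formula was used in \cite{do} and \cite{sv2} to pass between
symmetric and antisymmetric tensors. Pairs of recurrences like ours were
studied, for $C_n$, by Rains~\cite{rainsrec}. The passage from $p$- and
$q$-shifts to all parameter values goes back to \cite{sp} and \cite{rains}.
We do not treat the further dualities proposed for $\Spin(11)$, $\Spin(12)$,
or $\Spin(10)$ with several spinors.

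Section~\ref{secpre} contains the notation, the known integrals that we
need, and three analytic lemmas. The main theorem is stated and proved in
Section~\ref{secmain}. In Section~\ref{secappl} we descend to
$\Spin(9)$, $\Spin(8)$, $\Spin(7)$ and $G_2$, and in Section~\ref{secseries}
we return to series.

\section{Preliminaries}\label{secpre}

\subsection{Notation and known integrals}

Let $0<|p|,|q|<1$. We fix $\sigma$ with $\sigma^2=pq$, and put $h=|\sigma|$ and
$\kappa=(p;p)_\infty(q;q)_\infty$. Let
\begin{equation*}
\theta(x)=\theta(x;p)=(x;p)_\infty(p/x;p)_\infty,\qquad
\Ga(x)=\prod_{a,b\ge0}\frac{1-p^{a+1}q^{b+1}/x}{1-p^aq^bx}.
\end{equation*}
Several arguments, or signs in an exponent, denote a product; thus
$\Ga(tz^\pm)=\Ga(tz)\Ga(t/z)$. We use $\theta(px)=\theta(1/x)=-\theta(x)/x$ and
\begin{gather}
\Ga(qx)=\theta(x)\Ga(x),\qquad \Ga(x)\Ga(pq/x)=1,\qquad
\frac1{\Ga(x^\pm)}=\theta(x;p)\,\theta(1/x;q),\notag\\
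\Ga(x^2)=\Ga(\pm x,\pm p^{1/2}x,\pm q^{1/2}x,\pm\sigma x).\label{dup}
\end{gather}
We also need two standard partial fraction identities
(cf.\ \cite{ros}):
\begin{gather}
\sum_{j=1}^n\frac{\prod_{i=1}^n\theta(x_i/t_j)}
{\prod_{k\ne j}\theta(t_k/t_j)}=0\qquad\text{if }x_1\cdots x_n=t_1\cdots t_n,
\label{pfa}\\
\sum_{j=1}^n\frac{t_j\prod_{i=1}^{n-2}\theta(t_jz_i^\pm)}
{\prod_{k\ne j}\theta(t_jt_k^\pm)}=0.\label{pfd}
\end{gather}

Let $R$ be a root system of rank $r$ with Weyl group $W$. Let $\mathbb T$
be the compact torus whose characters $z^\mu$ are indexed by the weight lattice,
and let $dz$ be its Haar measure of mass one. We write
\begin{equation*}
\int_Rf\,d\nu=\frac{\kappa^r}{|W|}\int_{\mathbb T}f(z)\Delta(z)\,dz,\qquad
\Delta(z)=\prod_{\alpha\in R}\frac1{\Ga(z^\alpha)}.
\end{equation*}
The symbol $\int_{x_1\cdots x_n=X}f(x)\,d\nu(x)$ means the integral of
$f(X^{1/n}z_1,\dots,X^{1/n}z_n)$ over $A_{n-1}$, where $z_1\cdots z_n=1$.
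So all $x_i$ have modulus $|X|^{1/n}$. For sequences of any length we put
\begin{equation*}
C(a;y)=\prod_{i,j}\Ga(a_j/y_i),\qquad
S(t)=\prod_{j\le k}\Ga(t_jt_k),\qquad
P(t;\zeta)=\frac{\prod_{j,k}\Ga(t_j\zeta_k^\pm)}{\prod_{j<k}\Ga(t_jt_k)}.
\end{equation*}
The product of all $t_j$ is denoted by $T$.

Our first ingredient is the beta integral of Spiridonov and
Warnaar~\cite{sw}. Let $n\ge2$, $t=(t_1,\dots,t_{n+2})$ and
$\zeta=(\zeta_1,\dots,\zeta_{n-1})$, with $|\zeta_k|=1$. If $T=pqY$,
$h<|Y|^{1/n}<1$ and $|t_j|<|Y|^{1/n}$, then
\begin{equation}\label{swgl}
\int_{y_1\cdots y_n=Y}C(t;y)\,P(y;\zeta)\,d\nu(y)=P(t;\zeta).
\end{equation}

The second is Rains' transformation~\cite[Theorem~4.1]{rains}. Let
$a=(a_1,\dots,a_{n+m})$ have product $A$, and let
$Ab_1\cdots b_{n+m}=(pq)^m$. Then
\begin{multline}\label{rainsgl}
\int_{y_1\cdots y_n=Y}C(a;y)\prod_{i,k}\Ga(b_ky_i)\,d\nu(y)\\
=\prod_{j,k}\Ga(b_ka_j)\int_{w_1\cdots w_m=A/Y}
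\frac{C(w;a)}{\prod_{i,k}\Ga(b_kw_i)}\,d\nu(w),
\end{multline}
provided $|w_i|<|a_j|<|y_l|$, $|b_ky_l|<1$ and $|b_kw_i|>|pq|$ on the two
tori. In both formulas we have only rescaled the integration variables of the
original statements.

\subsection{Continuation, residues and limits}\label{seccont}

Consider an integral
\begin{equation*}
I=\int_{\mathbb T}H(z)\prod_e\Ga(c_ez^{\mu_e})\,dz,\qquad 0<|c_e|<1,
\end{equation*}
with finitely many nonzero weights $\mu_e$ and independent parameters $c_e$.
Here $H$ is holomorphic on the complexification of $\mathbb T$, and it may depend
holomorphically on $c$ and on other parameters. We absorb $\Delta$ and the
numerators of the gamma functions into $H$. The denominator $\Pi$ is then a
product of {\em factors} $1-d_iz^{\mu_i}$, where $d_i=c_ep^aq^b$.

A {\em circuit} is a minimal set $C$ of factors that admits a relation
$\sum_{i\in C}n_i\mu_i=0$ with positive integers $n_i$. We take the $n_i$
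without common divisor and put $d_C=\prod_{i\in C}d_i^{n_i}$. A circuit has at most
$r+1$ elements.

\begin{Lemma}\label{cont}
The integral $I$ extends meromorphically to all nonzero $c_e$, and it is
holomorphic wherever all $d_C\ne1$. If some factors are deleted from $\Pi$, only
the circuits among the remaining factors count.
\end{Lemma}

\begin{proof}
Fix $\rho>1$ and work on $|c_e|<\rho$, so that $|d_i|<\bar d_i:=\rho|p^aq^b|$.
Only finitely many circuits satisfy $\prod\bar d_i^{\,n_i}\ge1$, and we use
induction on their number. If there is none, the theorem of the alternative for
linear inequalities gives a translate of $\mathbb T$ on which
$\bar d_i|z^{\mu_i}|<1$ for all $i$. Integration over this translate agrees
with $I$ for small $c$ and is holomorphic for $|c_e|<\rho$.
Otherwise take such a circuit $C$. Then
$1-d_C=1-\prod(d_iz^{\mu_i})^{n_i}$ is a combination of the factors in $C$
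with Laurent polynomial coefficients. Hence $(1-d_C)I$ is a sum of integrals,
each of which lacks a factor of $C$.
\end{proof}

The continued integral is, for fixed $c$, a linear functional of $H$. In it
we may cancel a factor against $H$, replace $\theta(x)\Ga(x)$ by $\Ga(qx)$, and
multiply $z$ by a fixed point of the complex torus. Indeed, these rules hold
for small $c$. They remain valid on any irreducible family of parameters on
which no $d_C$ of the integrals involved is identically $1$.

\begin{Lemma}\label{res}
Fix a point $c^\circ$. Suppose that each circuit $C$ with $d_C(c^\circ)=1$
contains $r$ factors whose weights form a basis of the weight lattice, and that
no factor outside $C$ vanishes at their common zero $z_C$. Then, near $c^\circ$,
\begin{equation*}
I=\sum_C\frac{\gamma_C}{1-d_C}+\text{a holomorphic function},
\end{equation*}
the sum being over these circuits. The $\gamma_C$ are holomorphic, and
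$\gamma_C(c^\circ)$ is the value at $z_C$ of the integrand with the factors
of $C$ deleted.
\end{Lemma}

\begin{proof}
Let $\Pi_C$ be $\Pi$ without the factors of $C$. Let $z_C(c)$ be the common zero of
the $r$ chosen factors, and put $\gamma_C=(H/\Pi_C)(z_C(c))$. Consider functions
that are holomorphic for all $z$ and for $c$ near $c^\circ$, and let
$\mathfrak a_C$ be the ideal generated by the factors of $C$. The chosen factors
are coordinates on the torus, so $H-\gamma_C\Pi_C\in\mathfrak a_C$. Also
$\Pi_{C'}\in\mathfrak a_C$ for $C'\ne C$. The points $z_C$ are distinct, so the
ideals are pairwise comaximal. Therefore
$H-\sum\gamma_C\Pi_C\in\prod_C\mathfrak a_C$, and by Lemma~\ref{cont} this
difference contributes a holomorphic function to $I$. Finally,
$\int\Pi_C/\Pi\,dz=1/(1-d_C)$, by expansion in geometric series.
\end{proof}

\begin{Lemma}\label{limit}
Let $w_1,\dots,w_k$ be primitive characters of $\mathbb T$ multiplied by
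constants of modulus one. Suppose that for $i\ne j$ either
$w_i/w_j=z^\alpha$ with $\alpha\in R$, or $w_i=w_j=1$ has no solution. If
$F_\rho(z)$ is continuous in $z\in\mathbb T$ and $\rho\le1$, then
\begin{equation*}
\lim_{\rho\uparrow1}\frac1{\Ga(\rho^2)}\int_{\mathbb T}F_\rho\,\Delta
\prod_j\Ga(\rho w_j^\pm)\,dz
=\frac1\kappa\sum_i\int_{w_i=1}F_1\,\Delta\prod_{j\ne i}\Ga(w_j^\pm)\,dz,
\end{equation*}
where the invariant measures on the right have mass one.
\end{Lemma}

\begin{proof}
On the set where $|1-w_i|$ is the least of the $|1-w_j|$, we have
$|w_i-w_j|\le2|1-w_j|\le4|1-\rho w_j|$. Now $\Delta$ is divisible by
$\prod_{\alpha>0}|1-z^\alpha|^2$, and $(1-x)\Ga(x)\to1/\kappa$ as $x\to1$.
So on this set the integrand, divided by $\Ga(\rho^2)$, is the Poisson kernel
$(1-\rho^2)/|1-\rho w_i|^2$ times a uniformly bounded function. That function is
continuous in $(\rho,z)$ at $\rho=1$ and almost every point of $\{w_i=1\}$.
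Dominated convergence gives the result.
\end{proof}

For example, take $R=D_n$ with $n\ge3$, and the $2n$ functions $z_i^{\pm1}/a$, where
$|a|=1$ and $a\ne\pm1$. For $W$-invariant $F_\rho$ the $2n$ terms are equal, and
we obtain
\begin{equation}\label{pair}
\lim_{\rho\uparrow1}\frac1{S(\rho a,\rho/a)}\int_{D_n}F_\rho
\prod_{i=1}^n\Ga(\rho a^\pm z_i^\pm)\,d\nu
=\int_{D_{n-1}}F_1\big|_{z_n=a}\,d\nu.
\end{equation}

\section{A transformation between $D_5$ and $A_n$}\label{secmain}

Let $\Sigma$ be the set of the sixteen vectors $(\pm\frac12,\dots,\pm\frac12)$
in $\mathbb R^5$ with an even number of minus signs. These are the weights of a
spinor representation of $\Spin(10)$. Put
\begin{equation*}
E_N(t)=\int_{D_5}\prod_{\mu\in\Sigma}\Ga(uz^\mu)
\prod_{j=1}^N\prod_{i=1}^5\Ga(t_jz_i^\pm)\,d\nu,\qquad
G(t)=S(t)\prod_j\Ga(u^2t_j).
\end{equation*}
Translation by the element of $\mathbb T$ that fixes all $z_i$ and negates all
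$z^\mu$ shows that $E_N$ depends on $u$ only through $u^2$.

\begin{Theorem}\label{main}
Let $N\ge7$ and $M=N-5$. Put $X=u^2t_1\cdots t_N$, and suppose that
$X^2=(pq)^{N-6}$. Then
\begin{multline}\label{maingl}
E_N(t)=\prod_{1\le j\le k\le N}\Ga(t_jt_k)\prod_{j=1}^N\Ga(u^2t_j)\\
\times\int_{x_1\cdots x_M=X}
\frac{\prod_{i=1}^M\prod_{j=1}^N\Ga(x_i/t_j)}
{\prod_{1\le i\le k\le M}\Ga(x_ix_k)\prod_{i=1}^M\Ga(u^2x_i)}\,d\nu(x),
\end{multline}
provided $|X|^{1/M}<|t_j|<1$ and $|pq|\,|X|^{-1/M}<|u|^2<1$.
\end{Theorem}

\begin{Remark}
In short, $E_N(t)/G(t)=\int C(x;t)\,G(x)^{-1}d\nu(x)$. Both signs of $X$ are
allowed. For $N=7$ we have $S(x)=1$, and the integral on the right is the
extension of the left hand side of \eqref{beta} to eight parameters with product
$(pq)^2$. Thus the elliptic analogue of Gauss' hypergeometric function is a
$\Spin(10)$ integral.
\end{Remark}

For fixed $X$ we regard $t_1,\dots,t_N$ as free, with $u^2=X/T$. The conditions
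of the theorem are linear inequalities in the $\log|t_j|$. They define a
connected domain on which both sides are holomorphic, so it suffices to prove
\eqref{maingl} on an open subset. By continuity we may also assume, for the rest
of this section, that $p$ and $q$ are multiplicatively independent.

\subsection{The Bailey chain}

\begin{Proposition}\label{chain}
If Theorem~\ref{main} holds for some $N\ge7$, then it holds for $N+1$.
\end{Proposition}

\begin{proof}
Let $t=(t_1,\dots,t_{N+1})$ and $X'=u^2T$, with $X'^2=(pq)^{N-5}$. Put
$Y=T/\sigma$ and $X=u^2Y=X'/\sigma$. We shall integrate over
\begin{equation*}
y_1\cdots y_N=Y,\qquad x_1\cdots x_{N-5}=X,\qquad w_1\cdots w_{N-4}=X'.
\end{equation*}
Take $|u|=h^\delta$ with $0<\delta<\frac12$, and the $|t_j|$ nearly equal. The
logarithms to base $h$ of $|y_i|$, $|t_j|$, $|x_i|$, $|w_i|$ are then
\begin{equation*}
\frac{N-6-2\delta}N,\qquad\text{nearly }\frac{N-5-2\delta}{N+1},\qquad
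\frac{N-6}{N-5},\qquad\frac{N-5}{N-4}.
\end{equation*}
Thus $h<|w_i|<|y_i|<1$, and $|t_j|$ and $|x_i|$ lie strictly between $|w_i|$ and
$|y_i|$. These inequalities justify each step below. All integrands are
continuous on the tori, so the order of integration is immaterial.

Choose generic $\zeta_1,\dots,\zeta_{N-6}$ on the unit circle. For a
sequence $y$ of any length put $\Omega(y)=P(y,\sigma;\zeta)\,G(y)$. By the
reflection formula and \eqref{dup},
\begin{equation}\label{omega}
\Omega(y)=C(\sigma;y)\,P(y;\zeta)\,G(y)=\prod_{i,k}\Ga(b_ky_i),
\end{equation}
where $b_k$ runs through the $2N-4$ numbers
$\pm1$, $\pm p^{1/2}$, $\pm q^{1/2}$, $-\sigma$, $u^2$, $\zeta_l^{\pm1}$.
They satisfy $h\le|b_k|\le1$, and their product is $\sigma^3u^2$.

Apply \eqref{swgl} with $n=N$ to the sequences $(t,\sigma)$ and
$(z_1,\dots,z_5,\zeta)$. Multiply by $\prod_\Sigma\Ga(uz^\mu)$ and integrate over
$D_5$. Since $\Ga(\sigma z_i^\pm)=1$, this gives
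\begin{align*}
E_{N+1}(t)\,P(t,\sigma;\zeta)
&=\int C(t,\sigma;y)\,P(y;\zeta)\,E_N(y)\,d\nu(y)\\
&=\int\frac1{G(x)}\int C(t,x;y)\,\Omega(y)\,d\nu(y)\,d\nu(x).
\end{align*}
In the second line we used the hypothesis and \eqref{omega}. As
$\sigma^3u^2TX=(pq)^{N-4}$, we can transform the inner integral by
\eqref{rainsgl}, with $n=N$, $m=N-4$ and $a=(t,x)$. Here $A/Y=X'$, and the
prefactor is $\Omega(t)\Omega(x)$. Using \eqref{omega} for $\Omega(x)/G(x)$, we get
\begin{equation*}
\Omega(t)\int\frac{C(w;t)}{\Omega(w)}
\int C(w,\sigma;x)\,P(x;\zeta)\,d\nu(x)\,d\nu(w).
\end{equation*}
As $X'\sigma=pqX$, the inner integral is \eqref{swgl} with $n=N-5$. It equals
$P(w,\sigma;\zeta)=\Omega(w)/G(w)$. Dividing by $P(t,\sigma;\zeta)$, we find
$E_{N+1}(t)=G(t)\int C(w;t)\,G(w)^{-1}d\nu(w)$.
\end{proof}

\subsection{Two recurrences}

The chain used nothing about the spinor weights. They enter through the
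following identity. For $\varepsilon\in\{\pm e_1,\dots,\pm e_5\}$ put
$D_\varepsilon(z)=\prod_{l\ne i}\theta(z^\varepsilon z_l^\pm)$, where
$\varepsilon=\pm e_i$.

\begin{Lemma}\label{spinor}
Let $v^2b_1\cdots b_5=1$ and $g(y)=\theta(v^2/y)\prod_{k=1}^5\theta(b_ky)$. Then
\begin{equation}\label{spinorgl}
\sum_{\varepsilon}\frac{g(z^\varepsilon)}{D_\varepsilon(z)}
\prod_{\mu\in\Sigma,\ \langle\mu,\varepsilon\rangle>0}\theta(vz^\mu)=0.
\end{equation}
\end{Lemma}

\begin{proof}
The Weyl group permutes the ten terms. We first check that the term with
$\varepsilon=e_1$ is invariant under $z^\mu\mapsto
p^{\langle\mu,\lambda\rangle}z^\mu$, for $\lambda\in\mathbb Z^5$ with even sum.
Recall that $\theta(p^nx)=(-x)^{-n}p^{-n(n-1)/2}\theta(x)$. Sum the shifts
$n=\langle\mu,\lambda\rangle$, and their squares, over the theta functions in $g$,
in the spinor product, and in $D_{e_1}$. The results are, respectively,
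\begin{equation*}
4\lambda_1,\quad 4\lambda_1,\quad 8\lambda_1\qquad\text{and}\qquad
6\lambda_1^2,\quad 2|\lambda|^2,\quad 6\lambda_1^2+2|\lambda|^2.
\end{equation*}
So the signs and the powers of $p$ cancel and, by polarization, so do the powers
of $z$. What remains of the multiplier is $(v^2b_1\cdots b_5)^{-\lambda_1}=1$.

The sum is therefore a $W$-invariant meromorphic function on a compact complex
torus. It has at most simple poles, along the divisors $z^\alpha\in p^{\mathbb Z}$.
Each of these is a translate by a period of $z^\alpha=1$, which the reflection in
$\alpha$ fixes pointwise. An invariant function cannot have a simple pole there.
Hence the sum is constant.

Take $\mu=\frac12(-1,-1,1,1,1)$ and $\mu'=\frac12(-1,1,-1,-1,-1)$, and evaluate
at a generic point with $vz^\mu=vz^{\mu'}=1$. No denominator vanishes there.
Each term with $\varepsilon\ne e_1$ contains $\theta(vz^\mu)$ or
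$\theta(vz^{\mu'})$. The remaining term vanishes because $z_1=v^2$.
\end{proof}

Now let $N=7$. Fix $X$ with $X^2=pq$, and let $\cX\cong(\mathbb C^*)^7$ be the
family $u^2T=X$. Put
\begin{equation*}
\cL(t)=\frac{E_7(t)}{G(t)},\qquad
\cR(t)=\int_{x_1x_2=X}\frac{C(x;t)}{G(x)}\,d\nu(x).
\end{equation*}
Both are symmetric in $t_1,\dots,t_7$, and in $p$ and $q$.

The rules of Section~\ref{seccont} apply to all integrals in the next proof.
In the $D_5$ integrals each $c_e$ is $u$ or some $t_j$, times a power of $q^{1/2}$.
So $d_C$ can be constant only if its dependence on $(t,u)$ is a positive power of
$u^2T$, and then it contains $p$ with a positive exponent. In the $A_1$
integrals a circuit has two elements. It is constant only if they come from
$1/\Ga(x_1^2)$ and $1/\Ga(x_2^2)$, and then again $p$ has a positive exponent. In
particular, $\cL$ and $\cR$ are meromorphic on $\cX$.

Let $t^{-j}$ and $t^{+j}$ denote $t$ with $t_j$ replaced by $t_j/q$ and $qt_j$,
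respectively, $u$ being unchanged.

\begin{Proposition}\label{rec}
Both $f=\cL$ and $f=\cR$ satisfy
\begin{align}
\sum_{j=1}^3\frac{\theta(t_1t_2t_3/Xt_j)}
{\prod_{k\le3,\,k\ne j}\theta(t_k/t_j)}\,f(t^{-j})&=0
&&\text{if }u^2T=qX,\label{rec1}\\
\sum_{j=1}^7\frac{t_j\,\theta(t_j^2,qt_j^2,u^2t_j)}
{\prod_{k\ne j}\theta(t_j/t_k)}\,f(t^{+j})&=0
&&\text{if }u^2T=X/q.\label{rec2}
\end{align}
\end{Proposition}

\begin{proof}
Two of the four statements hold already for the integrands. Passing to $t^{-j}$
multiplies the integrand of $\cR$ by $\theta(x_1/t_j,x_2/t_j)$, so \eqref{rec1}
for $\cR$ is \eqref{pfa} with $x_3=t_1t_2t_3/X$. Passing to $t^{+j}$ multiplies
the integrand of $E_7$ by $\prod_i\theta(t_jz_i^\pm)$, and it multiplies $G$ by
$\theta(t_j^2,qt_j^2,u^2t_j)\prod_{k\ne j}\theta(t_jt_k)$. So \eqref{rec2} for
$\cL$ is \eqref{pfd}.

We turn to \eqref{rec1} for $\cL$. Let $b=t_1t_2t_3/X$ and
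\begin{equation*}
\varphi(a)=\frac{\theta(u^2a,b/qa)\prod_{k=1}^7\theta(t_ka)}
{\prod_{k=1}^3\theta(t_k/qa)}.
\end{equation*}
Under $a\mapsto pa$ the function
$\theta(a^2)\varphi(a)/\prod_i\theta(az_i^\pm)$ is multiplied by
$pq^2/(u^2TX)=1$. So its residues at $a=t_j/q$ and $a=z^\varepsilon$, taken with
respect to $da/a$, add up to zero. Let $c_j$ be the coefficients in \eqref{rec1}. Since
$G(t)/G(t^{-j})=\theta(t_j^2/q^2,u^2t_j/q)\prod_{k=1}^7\theta(t_jt_k/q)$, this says
\begin{equation*}
\sum_{j=1}^3\frac{G(t)}{G(t^{-j})}\,\frac{c_j}{\prod_i\theta(t_jz_i^\pm/q)}
=\sum_\varepsilon\frac{\varphi(z^\varepsilon)}{D_\varepsilon(z)}.
\end{equation*}
Write $K_u=\prod_\Sigma\Ga(uz^\mu)$ and $V=\prod_{i,j}\Ga(t_jz_i^\pm)$. Multiply
by $K_uV$ and integrate over $D_5$. The left hand side becomes
$G(t)\sum c_j\cL(t^{-j})$. On the right, each $\Delta/D_\varepsilon$ is holomorphic,
so we may treat the terms separately. In the term with $\varepsilon=e_1$ we
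substitute $z_1\mapsto z_1/q$. With $v=uq^{-1/2}$, its parts change as follows:
\begin{align*}
\Delta/D_{e_1}&\ \mapsto\ \Delta/D_{-e_1},\\
K_u&\ \mapsto\ K_v\prod_{\mu\in\Sigma,\ \mu_1<0}\theta(vz^\mu),\\
V\varphi(z_1)&\ \mapsto\ V\,\theta(v^2z_1,b/z_1)\prod_{k=4}^7\theta(t_k/z_1).
\end{align*}
For the first line, note that $\Delta/D_{e_1}$ depends on $z_1$ only through
$\prod_{l>1}\theta(z_l^\pm/z_1;q)$, which gets multiplied by
$z_1^8=D_{e_1}/D_{-e_1}$. We obtain $K_vV\Delta$ times the term $\varepsilon=-e_1$
of \eqref{spinorgl}, with $(b_1,\dots,b_5)=(b,t_4,t_5,t_6,t_7)$. Here
$v^2b_1\cdots b_5=u^2T/qX=1$. The other nine terms are handled in the same way, and
the total vanishes by Lemma~\ref{spinor}.

Finally we prove \eqref{rec2} for $\cR$. For $x_1x_2=X$ the function
\begin{equation*}
\frac{a\,\theta(a^2,qa^2,u^2a)}{\theta(x_1/qa,x_2/qa)\prod_{k=1}^7\theta(a/t_k)}
\end{equation*}
has multiplier $p/(u^2TX)=1$ under $a\mapsto pa$. Its residues at $a=t_j$ produce
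the left hand side of \eqref{rec2}. The two residues at $a=x_i/q$ contribute
equally to the integral. Hence that left hand side equals
\begin{equation*}
2\int_{x_1x_2=X}\frac{C(x;t)}{G(x)}\,
\frac{(x_1/q)\,\theta(x_1^2/q^2,x_1^2/q,u^2x_1/q)}
{\theta(x_2/x_1)\prod_k\theta(x_1/qt_k)}\,d\nu(x).
\end{equation*}
We have $\Delta/\theta(x_2/x_1)=\theta(x_1/x_2;q)$. After the substitution
$x_1\mapsto qx_1$ we are left, up to a constant, with the Haar integral over
$x_1x_2=X/q$ of
\begin{equation*}
\frac{C(x;t)}{\Ga(x_1^2,x_2^2,u^2x_1,u^2x_2)}\;x_1\,\theta(x_2/x_1;q).
\end{equation*}
This function is antisymmetric in $x_1$ and $x_2$, so its integral is zero.
\end{proof}

\subsection{The case $N=7$}

For $c=(c_1,c_2,c_3)$ let $\Lambda(c)\subset\cX$ be given by
$t_1t_2=c_1$, $t_3t_4=c_2$, $t_5t_6=c_3$.

\begin{Lemma}\label{start}
At generic points of $\Lambda(1,1,1)$ the functions $\cL$ and $\cR$ are
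holomorphic and equal.
\end{Lemma}

\begin{proof}
On $\Lambda=\Lambda(1,1,1)$ we have $u^2t_7=X$. If a monomial $d_C$ of $E_7$ is
constant on $\Lambda$ and involves $u$, it contains a positive power of $X$, and
so it differs from $1$. The circuits without $u$ have $d_C=t_jt_kp^aq^b$. Also, no
zero divisor of $G$ contains $\Lambda$. So a polar divisor of $\cL$ through a
generic point of $\Lambda$ can only be $t_1t_2=1$, $t_3t_4=1$ or $t_5t_6=1$.
By \eqref{pair}, $\cL$ has finite limits as $t_1t_2\uparrow1$, for $t_1$ on the
unit circle and $t_3,\dots,t_7$ in an open set. Hence these three divisors are not
polar, and $\cL$ is holomorphic at generic points of $\Lambda$.

Write a point of $\Lambda$ as $(a_1^{\pm1},a_2^{\pm1},a_3^{\pm1},a_4)$. It suffices
to compare the two functions when $|a_1|=|a_2|=|a_3|=1$ and $h^{1/2}<|a_4|<1$.
There the integral $\cR$ converges as it stands. We compute $\cL$ by applying
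\eqref{pair} three times. On $D_2=A_1\times A_1$ put $z_1=\xi\eta$ and
$z_2=\xi/\eta$. Let $f_4^2=a_1a_2a_3$ and $f_l=a_l/f_4$ for $l\le3$. Then
\begin{equation*}
\cL=\frac1{\Ga(a_4^2)\prod_{l\le3}\Ga(u^2a_l^\pm)}
\int_{A_1\times A_1}\Ga(a_4\xi^\pm\eta^\pm)
\prod_{l=1}^4\Ga(uf_l\xi^\pm,u\eta^\pm/f_l)\,d\nu,
\end{equation*}
where we used $\Ga(u^2a_4)=\Ga(X)=1$. We have $f_1f_2f_3f_4=1$ and $a_4^2u^4=pq$,
and the six products $f_kf_l$ are the $a_l^{\pm1}$, $l\le3$. So \eqref{beta}
evaluates the integral over $\eta$, and
\begin{equation}\label{Lval}
\cL=\int_{A_1}\prod_{l=1}^4\Ga\big(uf_l\xi^\pm,X\xi^\pm/uf_l\big)\,d\nu.
\end{equation}
On the other side, $S(x)=1$ and $1/\Ga(u^2x_1)=\Ga(a_4x_2)$. Hence
\begin{equation*}
\cR=\int_{x_1x_2=X}\prod_{i=1}^2\prod_{l=1}^4\Ga(Xa_l/x_i,\,x_i/a_l)\,d\nu(x).
\end{equation*}
Apply \eqref{rainsgl} with $n=m=2$. The prefactor $\prod_{k,l}\Ga(Xa_k/a_l)$ is $1$.
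The new variables are $w_{1,2}=X^2f_4\,\xi^{\pm1}/u$, and the integrand is
$\prod_l\Ga(ua_l\xi^\pm/f_4,Xf_4\xi^\pm/ua_l)$. Since $ua_4=X/u$, this is the
integrand of \eqref{Lval}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{chain} we need only show that $f=\cL-\cR$ vanishes on $\cX$.
Call a coset of a subtorus of $\cX$ {\em null} if $f$ is holomorphic and zero at
its generic points. Let $Q=p^{\mathbb Z}q^{\mathbb Z}$. This set has an
accumulation point in $\mathbb C^*$, and it does not contain $X$. If a coordinate
on a coset $Z$ has null level sets at all values in $Q$, then $Z$ is null. Indeed,
$f$ then restricts to a meromorphic function on $Z$ whose zeros do not form a
locally finite divisor.

Let $c\in Q^3$, and suppose that $\Lambda(c)$ is null. Use \eqref{rec1} with
$t^{-1},t^{-2}\in\Lambda(c)$. The point $t^{-3}$ is then a generic point of
$\Lambda(qc_1,c_2/q,c_3)$. All coefficients are finite there, and that of
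$f(t^{-3})$ has the numerator $\theta(qc_1/X)\ne0$. So $\Lambda(qc_1,c_2/q,c_3)$ is
null. By Lemma~\ref{start} and the symmetries in the $t_j$ and in $p,q$, every
$\Lambda(c)$ with $c\in Q^3$ and $c_1c_2c_3=1$ is null. Letting first $c_1$ and
then $c_2$ vary, we conclude that $Z(1)$ is null, where $Z(c)$ is the
hypersurface $t_1\cdots t_6=c$.

Now let $c\in Q$, and suppose that $Z(c)$ is null. The recurrence \eqref{rec1} for
the indices $1,2,7$ shows that $Z(qc)$ is null. In \eqref{rec2} take
$t^{+1},\dots,t^{+6}\in Z(c)$. Then $t^{+7}\in Z(c/q)$. Its coefficient is not
zero, because $t_7$ is free and $\theta(u^2t_7)=\theta(X/c)\ne0$. So $Z(c/q)$ is null
as well. The same holds with $p$ in place of $q$. Hence $Z(c)$ is null for all
$c\in Q$, and $f=0$.
\end{proof}

\section{Some applications}\label{secappl}

We now descend through the subgroups of $\Spin(10)$ by means of
Lemma~\ref{limit}. For a representation $V$ let $\Ga_V(t)=\prod\Ga(tz^\mu)$, the
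product being over all weights of $V$, zero included. We name representations by
their dimensions. Thus $8_v$, $8_s$, $8_c$ are the vector representation and the two
spinor representations of $\Spin(8)$. For $t=(t_1,\dots,t_N)$ put
\begin{equation*}
J_M(X;\omega)=S(t)\int_{x_1\cdots x_M=X}\frac{C(x;t)}{S(x)}
\prod_{i=1}^M\omega(x_i)\,d\nu(x).
\end{equation*}
Each formula below holds on the domain where all gamma functions in the
integrands, apart from those in $\Delta$, have arguments of modulus less than one.
Here $1/\Ga(y)$ is to be read as $\Ga(pq/y)$. For each choice of sign in the
balancing condition this domain is connected. In every limit we adjust $t_1$ so
that the balancing condition is kept.

First take Theorem~\ref{main} with $N+1$ parameters, divide by $\Ga(t_{N+1}^2)$,
and let $t_{N+1}\uparrow1$. Lemma~\ref{limit} applies with $w_i=z_i$. On $z_5=1$ the
roots of $D_5$ restrict to those of $B_4$, with the short roots occurring twice.
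The factors $\Ga(w_j^\pm)$ cancel one copy. Since $|W(D_5)|=5\,|W(B_4)|$, we
obtain the transformation for $\Spin(9)$:

\begin{Corollary}
Let $N\ge6$ and $u^4T^2=(pq)^{N-5}$. Then
\begin{equation*}
\int_{B_4}\Ga_{16}(u)\prod_{j=1}^N\Ga_9(t_j)\,d\nu
=\Ga(u^2)\prod_{j=1}^N\Ga(u^2t_j)\;
J_{N-4}\Big(u^2T;\frac{\Ga(x)}{\Ga(u^2x)}\Big).
\end{equation*}
\end{Corollary}

Next take Theorem~\ref{main} with $N+2$ parameters, and apply \eqref{pair} to the
last two. The spinor splits into $8_s$ and $8_c$, with parameters $ua^{1/2}$ and
$ua^{-1/2}$. We rename these $u$ and $v$ and continue analytically from $|u|=|v|$.
For $N\ge5$ and $(uvT)^2=(pq)^{N-4}$ this gives
\begin{multline}\label{twogl}
\int_{D_4}\Ga_{8_s}(u)\,\Ga_{8_c}(v)\prod_{j=1}^N\Ga_{8_v}(t_j)\,d\nu\\
=\Ga(u^2,v^2)\prod_{j=1}^N\Ga(uvt_j)\;
J_{N-3}\Big(uvT;\frac{\Ga(ux/v,vx/u)}{\Ga(uvx)}\Big).
\end{multline}

Let $N\ge6$ and $|u|=h^{1/(N-3)}$, so that $a=\sigma/u$ has the same modulus as the
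$x_i$. Put $v=\sigma/\rho$ and let $\rho\uparrow1$. On the left, $\Ga_{8_c}(v)$ tends to $1$.
On the right, $\Ga(v^2)=1/\Ga(\rho^2)$ and
$\Ga(ux/v)/\Ga(uvx)=\Ga(\rho(x/a)^\pm)$. Lemma~\ref{limit}, with $w_i=x_i/a$, sets one
variable equal to $a$. The factors $\Ga(vx_i/u)$ then cancel the part of $S(x)$ that
contains $a$, and $\Ga(a/t_j)\Ga(u\sigma t_j)=1$. The remaining variables have
product $u^2T$. After continuation in $u$ we have the transformation for $\Spin(8)$:

\begin{Corollary}\label{spin8}
Let $N\ge6$ and $u^2T^2=(pq)^{N-5}$. Then
\begin{equation*}
\int_{D_4}\Ga_{8_s}(u)\prod_{j=1}^N\Ga_{8_v}(t_j)\,d\nu
=\Ga(u^2)\,J_{N-4}(u^2T;1).
\end{equation*}
\end{Corollary}

Divide by $\Ga(u^2)$ and let $u\uparrow1$. The weights of $8_s$ are
$\pm\mu_1,\dots,\pm\mu_4$, and the roots are the $\pm\mu_i\pm\mu_j$. We take
$w_i=z^{\mu_i}$. The subtorus $w_i=1$ is the maximal torus of $\Spin(7)$, on which
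$8_v$ becomes the spinor representation. The roots restrict as in the passage from
$D_5$ to $B_4$, and $|W(D_4)|=4\,|W(B_3)|$. This yields Pouliot's original case:

\begin{Corollary}\label{spin7}
Let $N\ge6$ and $T^2=(pq)^{N-5}$. Then
\begin{equation*}
\int_{B_3}\prod_{j=1}^N\Ga_8(t_j)\,d\nu=J_{N-4}(T;1).
\end{equation*}
\end{Corollary}

Finally, use Corollary~\ref{spin7} with $N+1$ parameters, divide by
$\Ga(t_{N+1}^2)$, and let $t_{N+1}\uparrow1$. For the $w_i$ we take the four spinor
weights with an even number of minus signs; their differences are roots.
The subtorus $(z_1z_2z_3)^{1/2}=1$ is the maximal torus of $G_2$. The roots of $B_3$
restrict to those of $G_2$, with the short roots $z_i^{\pm1}$ occurring twice, and the
factors $\Ga(w_j^\pm)$ again cancel one copy. Moreover $|W(B_3)|=4\,|W(G_2)|$ and
$\Ga_8(t_j)=\Ga(t_j)\Ga_7(t_j)$. We arrive at the transformation for $G_2$:

\begin{Corollary}\label{g2}
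Let $N\ge5$ and $T^2=(pq)^{N-4}$. Then
\begin{multline*}
\int_{G_2}\prod_{j=1}^N\Ga\big(t_j,t_jz_1^\pm,t_jz_2^\pm,t_jz_3^\pm\big)\,d\nu\\
=\prod_{j\le k}\Ga(t_jt_k)\int_{x_1\cdots x_{N-3}=T}
\frac{\prod_i\Ga(x_i)\prod_{i,j}\Ga(x_i/t_j)}{\prod_{i\le k}\Ga(x_ix_k)}\,d\nu(x).
\end{multline*}
\end{Corollary}

For $N=5$ the integral on the right is \eqref{beta}, with value
$\prod_j\Ga(T/t_j)\prod_{j<k}\Ga(T/t_jt_k)$. This recovers the theorem of Ito and
Noumi~\cite{in}.

\section{An identity for series}\label{secseries}

The two sides of \eqref{maingl} have a common family of poles at which both
residues are finite sums. Rename $t_6,\dots,t_N$ as $s_1,\dots,s_M$, and put
$B=u^2t_1\cdots t_5$. Fix an integer $m\ge0$, and consider a generic point of the
divisor $B=q^{-m}$. There $s_1\cdots s_M=Xq^m$. We again take $p$ and $q$
multiplicatively independent, and determine the circuits with $d_C=1$.

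On the left, a constant $d_C$ that involves some $s_r$ contains a positive power of
$s_1\cdots s_M$, hence of $p$. Any other constant $d_C$ involves $u$ and all of
$t_1,\dots,t_5$. As a circuit has at most six elements, it then has one spinor
weight and five vector weights. So the circuits with $d_C=1$ are the images
under $W$ of those with common zero
\begin{equation*}
z_i=t_iq^{k_i},\qquad u(z_1\cdots z_5)^{1/2}=q^{-l},\qquad
k_1+\dots+k_5+2l=m.
\end{equation*}

On the right, let $a$ and $l$ be the total multiplicities, in a circuit, of the
factors from $1/S(x)$ and from $1/\prod\Ga(u^2x_i)$. If $d_C$ is constant, then
each $t_i$, $i\le5$, has multiplicity $l$, and all $s_r$ have the same
multiplicity. The exponent of $p$ in $d_C$ is then at least
$a+l+(M-1)(2l-a)/M$, which is positive unless $a=l=0$. So the circuits with
$d_C=1$ are the permutations of those with common zero
\begin{equation*}
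x_r=s_rq^{-n_r},\qquad n_1+\dots+n_M=m.
\end{equation*}

Lemma~\ref{res} applies to both sides, with $d_C=Bq^m$ throughout, and the
sums over the Weyl groups cancel the factors $1/|W|$. Put
$(x)_k=\theta(x,qx,\dots,q^{k-1}x)$. Then $\Ga(q^kx)=(x)_k\Ga(x)$, and
$(1-q^kx)\Ga(x)\to1/(\kappa\,(q^{-k})_k)$ as $x\to q^{-k}$. At the points on
the left, the other fifteen spinor factors are $\Ga(q^{-l}/z_iz_j)$ and
$\Ga(u^2q^lz_i)$. We cancel
$\kappa^{-1}G(t_1,\dots,t_5)\prod_{i,r}\Ga(s_rt_i^\pm)$ from both residues and
obtain:

\begin{Corollary}\label{series}
Let $M\ge2$ and $m\ge0$ be integers, and let
$u^2t_1\cdots t_5=q^{-m}$ and $(s_1\cdots s_M)^2=(pq)^{M-1}q^{2m}$. Then, as
meromorphic functions of the parameters,
\begin{multline*}
\sum_{\substack{k_1,\dots,k_5,l\ge0\\k_1+\dots+k_5+2l=m}}
\frac{\prod_{i=1}^5(u^2t_i)_{k_i+l}}{(q^{-l})_l}
\prod_{i,j=1}^5\frac{(t_it_j)_{k_i}}{(q^{-k_i}t_j/t_i)_{k_j}}
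\prod_{i=1}^5\prod_{r=1}^M\frac{(s_rt_i)_{k_i}}{(q^{-k_i}s_r/t_i)_{k_i}}\\
\times\prod_{1\le i<j\le5}
\frac1{(t_it_j)_{k_i+k_j}\,(q^{-k_i-k_j-l}/t_it_j)_l}\\
=\sum_{\substack{n_1,\dots,n_M\ge0\\n_1+\dots+n_M=m}}
\frac{\prod_{r\le r'}(q^{-n_r-n_{r'}}s_rs_{r'})_{n_r+n_{r'}}}
{\prod_{r,r'}(q^{-n_r}s_r/s_{r'})_{n_{r'}}}
\prod_{r=1}^M\frac{(q^{-n_r}u^2s_r)_{n_r}}
{\prod_{i=1}^5(q^{-n_r}s_r/t_i)_{n_r}}.
\end{multline*}
\end{Corollary}

For $m=1$, Corollary~\ref{series} says that the residues of the elliptic function
\begin{equation*}
\frac{\theta(a^2,u^2a)}{\prod_{i=1}^5\theta(a/t_i)}
\prod_{r=1}^M\frac{\theta(s_ra)}{\theta(s_r/qa)}
\end{equation*}
add up to zero. For general $m$ it relates sums of different dimensions, like the
transformation of Kajihara and Noumi~\cite{kn} and Rosengren~\cite{rosnew}. There
both sums are of type $A$, whereas here one of them belongs to the spinor
representation of $D_5$.

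\end{document}
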